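\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{\roman{enumi})}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
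\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\large\sc Every Quotient Problem is the Quotient Problem}

\medskip

{\large\sc of a Free and Proper Action}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\sc Abstract.}\enspace
Let $G$ be a complex linear algebraic group that is not a torus, for
instance the group of order two. We prove that for every action of a
linear algebraic group on a variety there is a free and proper
$G$--action on another variety with the same invariant morphisms to
varieties. For actions on smooth varieties the same holds for morphisms
to arbitrary schemes. As a consequence we determine the groups all of
whose proper actions on normal, or on normal quasi--projective,
varieties have categorical quotients.}

\section*{Introduction}

A categorical quotient is an invariant morphism through which all other
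invariant morphisms factor uniquely. This is the least that one can ask
of a quotient. A'Campo--Neuen and Hausen \cite{AH} showed that it can
fail to exist for $\CC^*$--actions on smooth toric varieties. They also
showed that existence among varieties (an \emph{AV--quotient}) and
existence among prevarieties (a \emph{PV--quotient}) are independent
conditions. Later work gave existence theorems for special classes of
actions \cite{AC,ACH} and admitted constructible sets as quotient spaces
\cite{BB,Ce,ACH}.

The counterexamples of \cite{AH} are not proper actions. One would like
to know how much of the difficulty disappears if the action is good or
the group is small. The best actions are those that are free and proper.
Their orbit spaces are separated algebraic spaces, see \cite{KM,Ko1},
and for a torus acting on a normal variety they are varieties by a
theorem of Sumihiro \cite{Su}. Orbit spaces that are not schemes were
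found by Hironaka for the group of order two, see
\cite[Chapter~4, \S3]{MFK}, by Deveney and Finston for the additive
group \cite{DF}, and by Koll\'ar for ${\rm PGL}_3$ \cite{Ko2}. Such an
action may still have a categorical quotient. In Koll\'ar's example it
is a point, as Fernandez Herrero, Wei{\ss}mann and Zhang observed
\cite[Section~2]{FWZ}.

We show that, tori apart, none of the difficulty disappears. The free
and proper actions of any one group contain the whole existence problem
for categorical quotients. Write $\Mor^H(X,Z)$ for the set of
$H$--invariant morphisms $X\to Z$. We work over $\CC$.

\begin{maintheorem}
Let $G$ be a linear algebraic group that is not a torus. Let any linear
algebraic group $H$ act on any prevariety $X$. Then there is a variety
$W$ with a free and proper $G$--action, together with bijections
$$\Mor^H(X,Z)\;\cong\;\Mor^G(W,Z)$$
that are natural in the separated scheme $Z$. One can achieve in
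addition:
\begin{enumerate}
\item If $X$ is normal or smooth, then so is $W$.
\item If the identity component $G^0$ is not a central torus of $G$,
then $W$ is quasi--projective.
\item If $X$ is a normal divisorial variety, for example a smooth
variety, then the bijections exist for all schemes $Z$ and persist under
arbitrary base change.
\end{enumerate}
\end{maintheorem}

So one of the two actions has an AV--quotient if and only if the other
has one, and the quotient spaces agree. In case iii) this holds for
every full subcategory of the category of schemes. Both conditions on
$G$ are necessary, and we obtain a converse to Sumihiro's theorem.

\begin{maincorollary}
Let $G$ be a linear algebraic group.
\begin{enumerate}
\item All proper $G$--actions on normal varieties have an AV--quotient
if and only if $G$ is a torus.
\item All proper $G$--actions on normal quasi--projective varieties have
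an AV--quotient if and only if $G^0$ is a central torus of $G$.
\end{enumerate}
Both statements also hold for PV--quotients.
\end{maincorollary}

For each $G$ that is not a torus we get free and proper actions on
smooth varieties of the following kinds. In particular, all of them
occur for fixed point free involutions.
\begin{enumerate}
\item Actions whose categorical quotient among all schemes is any
prescribed smooth divisorial prevariety, such as the line with doubled
origin (Section~7).
\item Actions having exactly one of an AV--quotient and a PV--quotient
(Section~7).
\item An action with no categorical quotient in any full subcategory of
schemes that contains the quasi--affine varieties (Section~8).
\item An action with no categorical quotient among constructible spaces
(Section~9).
\end{enumerate}

The proof imitates the Borel construction of topology, whose usual
algebraic form is due to Totaro \cite{To1}. We put $W=(X\times E)/H$,
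where $H$ acts freely on $E$ and the algebraic space $E/G$ takes the
place of a contractible space: all its morphisms to schemes are
constant. Sections 1 and 2 contain general facts. The variety $E$ is
constructed in Sections 3 and 4. The main step is an equivariant
modification that makes an action proper near an unstable point and
keeps the point unstable. Sections 5 and 6 complete the proof of the
Theorem. The examples, and the proof of the Corollary, are in Sections 7
to~9.

\section*{Notation}

Schemes and morphisms are over $\CC$. A \emph{prevariety} is an integral
scheme of finite type, and a \emph{variety} is a separated prevariety.
By a point of a prevariety we mean a closed point. A prevariety is
\emph{divisorial} if it is covered by affine open sets of the form
$\{f\neq0\}$, where $f$ is a global section of a line bundle. Smooth
varieties and quasi--projective varieties are divisorial.

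All groups are linear algebraic. The trivial group counts as a torus, so
the identity component of a finite group is a central torus. Let
$\mathfrak K$ be a full subcategory of the category of schemes. A
\emph{$\mathfrak K$--quotient} of a $G$--scheme $W$ is an invariant
morphism $W\to Y$ with $Y\in\mathfrak K$ that induces a bijection
$\Mor(Y,Z)\to\Mor^G(W,Z)$ for each $Z\in\mathfrak K$. Its existence and
the space $Y$ depend only on the functor $\Mor^G(W,-)$ on $\mathfrak K$.

An action of $G$ on a variety $W$ is \emph{proper} if the map
$$G\times W\to W\times W,\qquad (g,w)\mapsto(gw,w)$$
is proper, and \emph{free} if all isotropy groups are trivial. In
characteristic zero, it is free and proper if and only if this map is a
closed embedding. If $W\to B$ is an equivariant morphism of varieties
and the action on $B$ is free and proper, then so is the action on $W$.

We use two facts on linearizations. On a normal $G$--variety, every line
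bundle has a positive power that is $G^0$--linearizable
\cite[Proposition~2.4]{KKLV}. If $\mathcal F$ is a $G^0$--linearized
vector bundle on a $G$--prevariety $X$, then the direct sum of its
translates under representatives of $G/G^0$ is $G$--linearized, being a
direct image under $G\times^{G^0}X\to X$. We call this sum the
\emph{induced bundle}.

\section{Null Points and Factorization}

Let $E$ be a $G$--variety. We call $c\in E$ a \emph{null point} if every
$G$--invariant rational function on $E$ that is regular at $c$ is
constant. In the language of \cite{FWZ}, this says that $c$ is a
schematically trivial point of the stack $[E/G]$. The case $S=\Spec\CC$
of the next statement is in \cite[Section~2.2]{FWZ}.

\begin{proposition}\label{factor}
Let $E$ be a $G$--variety with a null point $c$, and let $S$ and $Z$ be
schemes. Let $G$ act on $S\times E$ through the second factor. Then
every $G$--invariant morphism $f\colon S\times E\to Z$ factors uniquely
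through $\pr_S$.
\end{proposition}

\begin{proof}
The only possible factor is $h:=f|_{S\times\{c\}}$. We show that
$f=h\circ\pr_S$.

First let $S=\Spec\kappa$ for a field $\kappa$. Then
$E_\kappa:=S\times E$ is integral. Let $Z_0$ be an affine neighbourhood
of the image $z$ of $h$, and let $\varphi\in f^*\OO(Z_0)$. Choose an
affine neighbourhood $E_0$ of $c$ and write
$$\varphi-\varphi(c)=a/b,\qquad a,b\in A\otimes\OO(E_0),\quad
a(c)=0,\quad b(c)=1,$$
with a finitely generated $\CC$--subalgebra $A\subset\kappa$. For each
$g\in G$ we have $(g^*a)\,b=a\,(g^*b)$ in $A\otimes\CC(E)$. So every
homomorphism $A\to\CC$ specializes $a/b$ to an invariant rational
function on $E$ that is regular and zero at $c$. This function vanishes
identically. By the Nullstellensatz $a=0$. Hence $f$ and $h\circ\pr_S$
agree on the dense open set $f^{-1}(Z_0)$.

If $Z_1\subset Z$ is any affine open set with $f^{-1}(Z_1)$ non--empty,
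then $f^{-1}(Z_1)$ meets $f^{-1}(Z_0)$, so $z\in Z_1$. Both morphisms
thus send the integral scheme $f^{-1}(Z_1)$ to the affine scheme $Z_1$,
and they agree on a dense open set. So they agree on $f^{-1}(Z_1)$. This
settles the case of a field.

For general $S$, apply this to the residue fields of $S$. It follows
that $f=h\circ\pr_S$ as maps of sets. We may therefore assume that $S$
and $Z$ are affine. Then the claim follows from
$\OO(S\times E)^G=\OO(S)\otimes\OO(E)^G=\OO(S)$.
\end{proof}

\section{Tori and Central Tori}

We first treat the groups excluded in the Theorem. The arguments of this
section are standard.

\begin{proposition}\label{tame}
Let $G$ act properly on a normal variety $W$. Assume that $G$ is a
torus, or that $G^0$ is a central torus and $W$ is quasi--projective.
Then there is a geometric quotient $W\to W/G$ onto a variety. It is a
categorical quotient among all schemes.
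\end{proposition}

\begin{proof}
We claim that each $w\in W$ has a $G$--stable affine neighbourhood. For
a torus this is Sumihiro's theorem \cite[Corollary~2]{Su}.

In the second case, take an ample $G^0$--linearized line bundle. The
determinant of the induced bundle is ample and $G$--linearized. So $W$
is a locally closed $G$--subvariety of $\PP(V)$ for some $G$--module
$V$. There is a form of positive degree that vanishes on
$\ol W\setminus W$ but not at $w$, and we may take it to be an
eigenvector of $G^0$. Let $J$ be the space of all forms of the same
degree and the same $G^0$--weight that vanish on $\ol W\setminus W$.
Since $G^0$ is central, $J$ is $G$--stable. Let $g_1,\dots,g_p$
represent $G/G^0$. A general $s\in J$ is non--zero at all the points
$g_i^{-1}w$. The set where $\prod_i g_is$ does not vanish is the desired
neighbourhood.

The group $G$ is reductive and all orbits are closed. So the stable
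affine open sets have geometric quotients, and these glue. The result is
separated because the action is proper, and it is a categorical
quotient. See \cite[Amplification~1.3, Lemma~0.6,
Proposition~0.1]{MFK}.
\end{proof}

\begin{corollary}\label{divide}
Let $\Gamma$ act freely and properly on a smooth variety $U$, and let
$T\subset\Gamma$ be a normal subgroup that is a torus. Then $U\to U/T$
is a principal $T$--bundle over a smooth variety, and $\Gamma/T$ acts
freely and properly on $U/T$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{tame} and
\cite[Proposition~0.9]{MFK}. After the faithfully flat base change to
$U\times U$, the map $\Gamma/T\times U/T\to U/T\times U/T$ becomes the
closed embedding $\Gamma\times U\to U\times U$.
\end{proof}

\section{Properness at an Unstable Point}\label{sec:proper}

In this section $G$ is a closed subgroup of $\SL_m$, and $G^0$ is not a
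central torus of $G$. The hypothesis enters only through the following
lemma.

\begin{lemma}\label{lambda}
There is a non--trivial one--parameter subgroup $\lambda$ of $\SL_m$
with the following property. If $z$ is a point of an affine
$\SL_m$--variety and $z_0=\lim_{t\to0}\lambda(t)z$ exists, then
$b(z)=b(z_0)$ for every $G$--semi--invariant regular function $b$.
\end{lemma}

\begin{proof}
We find $\lambda$ such that, in each rational $\SL_m$--module, every
$G$--eigenvector is a sum of $\lambda$--weight vectors of non--negative
weights.

If $G^0$ is not a torus, it contains a copy of the additive group, and
this subgroup fixes all $G$--eigenvectors. By the Jacobson--Morozov
theorem it is the image of the upper unitriangular matrices under a
homomorphism $\SL_2\to\SL_m$. Let $\lambda(t)$ be the image of
${\rm diag}(t,t^{-1})$. The $G$--eigenvectors are then sums of highest
weight vectors of $\SL_2$.

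If $G^0$ is a torus that is not central, choose a one--parameter
subgroup $\mu$ of $G^0$ and $g\in G$ with $g\mu g^{-1}\neq\mu$. Put
$\lambda(t):=g\mu(t)g^{-1}\mu(t)^{-1}$. Being a commutator in $G$, this
element fixes all $G$--eigenvectors.

In both cases $t\mapsto(\lambda(t)b)(z)=b(\lambda(t^{-1})z)$ is a
polynomial. It tends to $b(z_0)$ for $t\to\infty$, so it is constant.
\end{proof}

Fix such a $\lambda$ and an eigenvector $v\in\CC^m$ of positive
$\lambda$--weight. Let $M$ be the space of $m\times m$ matrices, on
which $\SL_m$ acts by left multiplication, and let $\CC$ be the trivial
module. For $r\geq1$ put
\begin{gather*}
R:=(M\oplus\CC)\otimes S^r\CC^m,\qquad R^*:=R\setminus\{0\},\\
Y:=\{(a,s)\otimes z^r;\ (a,s)\neq0,\ z\neq0\},\qquad
y:=(1_m,1)\otimes v^r\in Y.
\end{gather*}
We choose $r$ so large that $\lim_{t\to0}\lambda(t)y=0$. The set $Y$ is
the punctured cone over a Segre--Veronese embedding of
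$\PP(M\oplus\CC)\times\PP(\CC^m)$. It is a smooth closed
$\SL_m$--subvariety of $R^*$. By projective normality, its regular
functions extend to $\ol Y=Y\cup\{0\}$.

Choose a linear form $\varphi$ on $\CC^m$ with $\varphi(v)=1$. Define
linear maps $A\colon R\to M$ and $\ell\colon R\to\CC$ by
$$A((a,s)\otimes z^r)=\varphi(z)^ra,\qquad
\ell((a,s)\otimes z^r)=\varphi(z)^rs.$$
Then $A(y)=1_m$ and $\ell(y)=1$. The rule
$g((a,s)\otimes z^r)=(ga,s)\otimes(gz)^r$ defines $gx$ for all $g\in M$
and $x\in R$. Consider the polynomial map
$$\Phi\colon M\times R\to M,\qquad
\Phi(g,x):=\ell(x)\,A(gx)-\ell(gx)\,g\,A(x).$$
It is homogeneous of degree $N:=r+1$ in $g$. It vanishes on $M\times Y$,
because for $x=(a,s)\otimes z^r$ both terms equal
$\varphi(z)^r\varphi(gz)^rs\,ga$.

We now modify $R^*\times M$ so that $\Phi$ becomes divisible by
$\delta^N$, where $\delta(w):=\det w$ for $w\in M$. Let $\II$ be the
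ideal sheaf of $Y$ in $R^*$, with $\II^j:=\OO_{R^*}$ for $j\leq0$. Let
$$D:=\Spec_{R^*}\bigoplus_{j\in\ZZ}\II^j\tau^{-j}$$
be the deformation to the normal bundle, see \cite[Chapter~5]{Fu}. The
function $\tau\colon D\to\CC$ is smooth. Over $\CC^*$ it is the
projection of $R^*\times\CC^*$, and its fibre over $0$ is the normal
bundle $D_0$ of $Y$ in $R^*$. The ideal generated by $\II\tau^{-1}$
defines a closed subvariety $Y\times\CC$ of $D$. Put
$$U:=D\times_\CC M,\qquad\text{where $M\to\CC$ is the function
$\delta^N$.}$$
Then $U\to M$ is smooth with irreducible fibres, so $U$ is a smooth
variety. It contains $Y\times M$ as a closed subvariety. We write
$(x,w)$ for the image of $u\in U$ in $R^*\times M$.

Let $I\subset\OO(R)$ be the ideal of $\ol Y$. Then $U$ is the open set
$\{x\neq0\}$ in the spectrum of the finitely generated algebra
$$\mathcal A:=\OO(R\times M)[I\delta^{-N}].$$
Put $e:=mN+1$, and let $\Gamma:=G\times\CC^*$ act on $R\times M$ by
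$$(g,\rho)(x,w):=(\rho^egx,\ \rho gw).$$
The ideal $I$ is $\Gamma$--stable and $\delta$ is semi--invariant. So
the action lifts to $U$, and it restricts to the given action on
$Y\times M$. The factor $\CC^*$ defines a grading in which the
coordinates of $x$ have weight $e$ and those of $w$ have weight $1$. Let
$w_0$ be the matrix all of whose columns equal $v$, and put
$$u_0:=(y,w_0)\in Y\times M\subset U.$$

\begin{lemma}\label{graded}
We have $\Cl(U)=0$. All weights of $\OO(U)$ are non--negative, and the
functions of weight zero are constant.
\end{lemma}

\begin{proof}
The subscheme $\{\delta=0\}$ of $U$ is the product of $D_0$ with the
determinant hypersurface in $M$. So it is a principal prime divisor. Its
complement $R^*\times\GL_m$ is open in an affine space. This gives
$\Cl(U)=0$.

By flat base change, $\OO(U)$ is spanned by the products
$Fq\,\delta^{-Nj}$, where $j\geq0$, and $F\in H^0(R^*,\II^j)$ and
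$q\in\OO(M)$ are non--zero and homogeneous. Here $F$ is a polynomial on
$R$ vanishing to order at least $j$ at $y$, so $\deg F\geq j$. The
weight of the product is
$$e\deg F+\deg q-mNj\;\geq\;\deg F+\deg q.$$
It is zero only if $F$ and $q$ are constant and $j=0$.
\end{proof}

\begin{proposition}\label{proper}
The point $u_0$ has a $\Gamma$--stable open neighbourhood $U'\subset U$
on which $\Gamma$ acts freely and properly. The quotient $U'/\CC^*$ is a
smooth quasi--projective variety on which $G$ acts freely and properly.
\end{proposition}

\begin{proof}
Regard the entries of $\Phi(g,x)$ as polynomials in $g$. Their
coefficients lie in $I$. Hence
$$\Psi(g,u):=\delta(w)^{-N}\Phi(g,x)$$
is a regular map $M\times U\to M$, homogeneous of degree $N$ in $g$.
Suppose that $\wt u=(g,\rho)u$, with image $(\wt x,\wt w)$ in
$R^*\times M$. Let $w^\sharp$ be the adjugate matrix of $w$. Then
$\wt w\,w^\sharp=\rho\,\delta(w)\,g$, and therefore
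\begin{equation}\label{key}
\ell(x)A(\wt x)-\ell(\wt x)\,g\,A(x)
=\rho^e\delta(w)^N\Psi(g,u)
=\rho^{e-N}\,\Psi(\wt w\,w^\sharp,u).
\tag{$*$}
\end{equation}

Let $\Omega\subset U$ be the open set where $\ell(x)\det A(x)\neq0$. It
contains $u_0$. We show that $\Gamma\times U\to U\times U$ is proper
over $\Omega\times\Omega$. Let $\mathfrak o$ be a discrete valuation
ring with field of fractions $L$. Let $u,\wt u\in\Omega(\mathfrak o)$
and $(g,\rho)\in\Gamma(L)$ satisfy $\wt u=(g,\rho)u$. We have to show
that $(g,\rho)\in\Gamma(\mathfrak o)$.

Exchanging $u$ and $\wt u$ inverts $(g,\rho)$, so we may assume
$\rho\in\mathfrak o$. Since $e>N$, the right hand side of \eqref{key}
then has entries in $\mathfrak o$. Both $\ell(\wt x)$ and $A(x)$ are
invertible over $\mathfrak o$, so $g$ has entries in $\mathfrak o$. As
$G$ is closed in $M$, we get $g\in G(\mathfrak o)$. Finally
$\ell(\wt x)=\rho^e\ell(gx)$ is a unit, so $\rho$ is a unit.

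By translation, the map is proper over $\gamma\Omega\times\gamma'\Omega$
for all $\gamma,\gamma'\in\Gamma$. So $\Gamma$ acts properly on
$\Gamma\Omega$. The isotropy group scheme is proper and affine, hence
finite, over $\Gamma\Omega$. The set $U'$ where its fibre has length one
is therefore open, and it is $\Gamma$--stable. If $(g,\rho)$ fixes
$u_0$, then $(g,1)$ is proportional to $(1_m,1)$ in $M\oplus\CC$. So
$g=1_m$, and $\rho w_0=w_0$ gives $\rho=1$. Thus $u_0\in U'$.

By Lemma~\ref{graded}, the algebra $\mathcal A\subset\OO(U)$ is
non--negatively graded with $\mathcal A_0=\CC$. So $U'/\CC^*$ is an open
subset of the projective variety $\Proj\mathcal A$. The remaining
assertions follow from Corollary~\ref{divide}.
\end{proof}

\section{A Classifying Variety}

We can now construct the substitute for the total space of a universal
bundle.

\begin{theorem}\label{classifying}
Let $G$ be a group that is not a torus, and let $n\geq1$. Then there is
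a $G$--equivariant principal $\GL_n$--bundle $E\to B$ of smooth
varieties such that
\begin{enumerate}
\item $G$ acts freely and properly on $B$,
\item the $G$--variety $E$ has a null point,
\item $B$ is quasi--projective if $G^0$ is not a central torus.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that $G^0$ is not a central torus. Embed $G$ in some
$\SL_m$ and use the notation of Section~\ref{sec:proper}. Let
$V:=\Hom(\CC^n,R^n)$. The group $\SL_m$ acts on $V$ through $R$, the
group $\GL_n$ acts through $\CC^n$, and we let $\CC^*$ act by scalar
multiplication. Let $V'\subset V$ be the open set of injective maps, and
put
$$E:=(U'\times V')/\CC^*.$$
Let $B$ be the Grassmann bundle of $n$--planes in the vector bundle
$(U'\times R^n)/\CC^*$ over $U'/\CC^*$. Then $E\to B$ is the frame
bundle of the tautological bundle. Assertions i) and iii) follow from
Proposition~\ref{proper}.

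Define $a_0\in V'$ by $a_0(\xi_1,\dots,\xi_n):=(\xi_1y,\dots,\xi_ny)$.
We claim that the class $c\in E$ of $(u_0,a_0)$ is a null point. A
$G$--invariant rational function on $E$ that is regular at $c$ gives a
$\Gamma$--invariant rational function $f$ on $U\times V$ that is regular
at $(u_0,a_0)$. The assertions of Lemma~\ref{graded} carry over to
$U\times V$. In particular, all units of $\OO(U\times V)$ are constant.
The polar divisor of $f$ is the divisor of some $b\in\OO(U\times V)$,
and $b(u_0,a_0)\neq0$. This divisor is $\Gamma$--stable. So $b$ is
$G$--semi--invariant and homogeneous of some weight $d$.

The restriction of $b$ to $Y\times M\times V$ extends to the affine
$\SL_m$--variety $\ol Y\times M\times V$. There we have
$$\lim_{t\to0}\lambda(t)(y,w_0,a_0)=(0,0,0).$$
By Lemma~\ref{lambda}, the extension does not vanish at the origin. The
origin is fixed by $\CC^*$, so $d=0$. Thus $b$ is constant. Hence $f$ is
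regular and of weight zero, so it is constant as well. This proves ii).

Now assume that $G^0$ is a central torus. Since $G$ is not a torus,
$G/G^0$ is non--trivial. Let $T$ be the torus of all maps
$G/G^0\to\CC^*$, on which $G$ acts by translation. The identity
component of $G':=T\rtimes G$ is not central. Let $E'\to B'$ be the
bundle just constructed for $G'$. By Corollary~\ref{divide}, the
quotient $B:=B'/T$ is a smooth variety with a free and proper
$G$--action, and $E'$ descends to a $G$--equivariant principal bundle
$E:=E'/T\to B$. Invariant rational functions on $E$ pull back to
$G'$--invariant ones on $E'$. So the image of a null point of $E'$ is a
null point of $E$.
\end{proof}

\section{The Borel Construction}

In this section we prove the Theorem for normal divisorial varieties.
The first step is the well known passage to a quasi--affine frame
bundle, compare \cite{To2}.

\begin{lemma}\label{frame}
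Let $H$ act on a divisorial prevariety $X$. Assume that $X$ is a normal
variety or that $H$ is finite. Then $X$ has an $H$--linearized vector
bundle whose frame bundle is quasi--affine.
\end{lemma}

\begin{proof}
Choose finitely many line bundles $L_i$ with sections $f_i$ such that
the sets $\{f_i\neq0\}$ are affine and cover $X$. After passing to
powers, we may assume that the $L_i$ are $H^0$--linearized. Let $\wh X$
be the frame bundle of the bundle induced from $\bigoplus L_i$. On
$\wh X$, each $L_i$ is a direct summand of a trivial bundle. So
$L_i^{-1}$ is generated there by global sections $\sigma_{ij}$. The map
$\wh X\to X$ is affine. Hence the non--vanishing sets of the global
functions $f_i\sigma_{ij}$ are affine, and they cover $\wh X$. So
$\wh X$ is quasi--affine.
\end{proof}

\begin{proposition}\label{borel}
Let $H$ and $X$ be as in Lemma~\ref{frame}, and let $G$ be a group that
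is not a torus. Then there are a variety $W$ with a free and proper
$G$--action and bijections
$$\Mor^H(X,Z)\to\Mor^G(W,Z),\qquad f\mapsto f_W,$$
natural in the scheme $Z$, with the following properties.
\begin{enumerate}
\item If $X$ is normal or smooth, then so is $W$. If $f$ is smooth or
surjective, then so is $f_W$.
\item If $G^0$ is not a central torus, then $W$ is quasi--projective.
\item Let $f\in\Mor^H(X,S)$ and let $S'\to S$ be any morphism of
schemes. Then there are natural bijections
$\Mor^H(X\times_SS',Z)\cong\Mor^G(W\times_SS',Z)$ under which the two
projections to $S'$ correspond.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\wh X\to X$ be a quasi--affine frame bundle as in
Lemma~\ref{frame}, with structure group $\GL_s$. The group
$\wh H:=H\times\GL_s$ acts on $\wh X$. Embed $\wh H$ in some $\GL_n$,
and take $E\to B$ from Theorem~\ref{classifying}.

By descent of quasi--affine morphisms, $Q:=\GL_n\times^{\wh H}\wh X$ is
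a variety that is quasi--affine over $\GL_n/\wh H$. By Chevalley's
theorem, $\GL_n/\wh H$ has an ample $\GL_n$--linearized line bundle. Its
pull back to $Q$ is again ample. The bundle $E\to B$ is locally trivial
in the Zariski topology. So the associated bundle with fibre $Q$,
$$W:=(Q\times E)/\GL_n=(\wh X\times E)/\wh H,$$
is a variety with a line bundle that is ample relative to $B$. This
gives ii). The group $G$ acts on $W$ through $E$. The action is free and
proper because $W\to B$ is equivariant. We have smooth surjections
$$X\longleftarrow\wh X\longleftarrow\wh X\times E\longrightarrow W.$$
The outer two are principal bundles, and Proposition~\ref{factor}
applies to the middle one. Therefore
$$\Mor^H(X,Z)=\Mor^{\wh H}(\wh X,Z)
=\Mor^{\wh H\times G}(\wh X\times E,Z)=\Mor^G(W,Z).$$
Assertion i) follows by descent along these smooth surjections. After
the base change $S'\to S$, the outer maps are still principal bundles,
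and the middle one is the projection
$(\wh X\times_SS')\times E\to\wh X\times_SS'$. So the same argument
gives iii).
\end{proof}

\section{Arbitrary Actions}

If only separated targets are considered, every action can be brought
into the range of Proposition~\ref{borel}. The idea is to enforce
invariance by adding non--separated charts. A rigidity argument of this
kind occurs in \cite[Proposition~2.2]{AH}.

\begin{proposition}\label{reduce}
Let $H$ act on a prevariety $X$. Then there are a divisorial prevariety
$X'$ with an action of a finite group $F$ and bijections
$\Mor^H(X,Z)\cong\Mor^F(X',Z)$, natural in the separated scheme $Z$. If
$X$ is normal or smooth, then so is $X'$.
\end{proposition}

We need two lemmas. An \emph{affine model} of a finitely generated field
$K\supset\CC$ is the spectrum of a finitely generated subalgebra with
field of fractions $K$.

\begin{lemma}\label{glue}
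Let a finite group $F$ act on $K$ over $\CC$, and let
$X_1,\dots,X_p$ be affine models permuted by $F$. Then there is a
divisorial $F$--prevariety with function field $K$ that has the $X_i$ as
an open cover.
\end{lemma}

\begin{proof}
Let $A\subset K$ be the algebra generated by all $A_i:=\OO(X_i)$. Choose
$0\neq h_i\in A_i$ with $A\subset A_i[h_i^{-1}]$. Let $h$ be the product
of all $F$--translates of all $h_i$. Then $A[h^{-1}]$ is $F$--stable and
equals $A_i[h_i^{-1}][h^{-1}]$. So $X_0:=\Spec A[h^{-1}]$ is a principal
open set $\{k_i\neq0\}$ in every $X_i$.

Glue the $X_i$ along $X_0$ only. The result is an $F$--prevariety. Let
$D_i$ be the effective Cartier divisor given by $k_i$ on $X_i$ and by
$1$ on the other charts. Then $X_i$ is the complement of
$\sum_{j\neq i}D_j$. So the prevariety is divisorial.
\end{proof}

Let $\sigma$ be the standard quadratic Cremona involution of $\PP_2$.

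\begin{lemma}\label{cremona}
Let $S$ be a variety, $Z$ a separated scheme and
$f\colon S\times\PP_2\to Z$ a morphism. If $f\circ(\id\times\sigma)$
also extends to a morphism, then $f$ factors through $S$.
\end{lemma}

\begin{proof}
Fix $s\in S$ and put $f_s:=f(s,\cdot)$. By assumption
$f_s=f'_s\circ\sigma$ wherever $\sigma$ is defined, with a morphism
$f'_s\colon\PP_2\to Z$. So $f_s$ maps a coordinate line to a point. The
preimage of an affine neighbourhood of that point contains the line and
thus has finite complement. All its regular functions are constant, so
$f_s$ is constant. Now fix $p\in\PP_2$. The subscheme on which $f$
agrees with $f(\cdot,p)\circ\pr_S$ is closed and contains all points, so
it is all of $S\times\PP_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
There is a finite subgroup $F\subset H$ with $H=H^0F$, see
\cite[Lemme~5.11]{BS}. The group $H^0$ is generated by finitely many
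connected one--dimensional subgroups. Let $H_1,\dots,H_q$ be those among
them that act non--trivially on $X$. Choose a finite affine cover
$(X_i)$ of $X$.

A morphism from a prevariety to a separated scheme $Z$ is the same as a
rational map that is regular on each member of an open cover. If $q=0$,
it therefore suffices to apply Lemma~\ref{glue} to the $F$--translates
of the $X_i$.

Let $q>0$. Put $K:=\CC(X\times\CC)$, with $F$ acting trivially on the
second factor. The quotient $\ol H_j$ of $H_j$ that acts effectively is
isomorphic to $\CC$ or $\CC^*$, and it acts freely on a dense open set.
By Rosenlicht's theorems \cite[Theorems~2 and~10]{Ro}, an action of a
connected solvable group has a rational quotient with a rational
section. So there is a smooth affine locally closed subvariety
$S_j\subset X$ such that
$$S_j\times\ol H_j\to X,\qquad(s,h)\mapsto hs$$
is birational. An open embedding $\ol H_j\times\CC\subset\PP_2$ then
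identifies $K$ with $\CC(S_j\times\PP_2)$. Consider the following affine
models of $K$:
\begin{itemize}
\item[(a)] the varieties $X_i\times\CC$,
\item[(b)] the products of the $S_j$ with the three standard charts of
$\PP_2$,
\item[(c)] the transforms of the models (b) under the respective maps
$\id\times\sigma$.
\end{itemize}
Let $X'$ be obtained by Lemma~\ref{glue} from these models and their
$F$--translates. It is normal or smooth if $X$ is. The set
$\Mor^F(X',Z)$ consists of the $F$--invariant rational maps from
$X\times\CC$ to $Z$ that are regular on the models (a), (b) and (c).

If $f\colon X\to Z$ is $H$--invariant, then $f\circ\pr_X$ is such a map.
Indeed, on $S_j\times\PP_2$ it equals $f|_{S_j}\circ\pr_{S_j}$, and this
is unchanged by $\id\times\sigma$.

Conversely, let $f'$ be such a map. By Lemma~\ref{cremona} it factors
through each $S_j$. So it is invariant under all $H_j$ and under
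translations of the factor $\CC$. It is regular on $X\times\CC$ by (a).
Thus $f'=f\circ\pr_X$ for a unique morphism $f\colon X\to Z$. This
morphism is invariant under $F$ and all $H_j$, hence under $H$.
\end{proof}

\begin{proof}[Proof of the Theorem]
If $X$ is a normal divisorial variety, apply Proposition~\ref{borel}.
Its part iii) is the precise form of the statement on base change.
Otherwise apply Proposition~\ref{reduce}, and then apply
Proposition~\ref{borel} to the action of $F$ on $X'$.
\end{proof}

\section{Actions with Prescribed Quotients}

From now on $G$ is a fixed group that is not a torus. If $G^0$ is not a
central torus, all varieties $W$ below are quasi--projective.

\begin{proposition}\label{prescribed}
Let $Y$ be a variety or a divisorial prevariety. Then there are a
variety $W$ with a free and proper $G$--action and a smooth invariant
surjection $p\colon W\to Y$ with the following properties.
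\begin{enumerate}
\item If $Y$ is a variety, then $p$ is an AV--quotient.
\item If $Y$ is divisorial, then $p$ is a categorical quotient among all
schemes, and it remains one after every base change.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y$ is divisorial, apply Proposition~\ref{borel} to the trivial group
acting on $Y$, and let $p$ correspond to $\id_Y$. Otherwise, glue an
affine cover of $Y$ as in Lemma~\ref{glue}. This gives a surjective
local isomorphism $Y'\to Y$ such that $Y'$ is divisorial and has the
same morphisms to varieties as $Y$. Apply Proposition~\ref{borel} to
$Y'$, and let $p$ correspond to $Y'\to Y$.
\end{proof}

\begin{example}
Let $G$ have order two and let $Y$ be the line with doubled origin. We
obtain a fixed point free involution of a smooth variety. Its analytic
orbit space is a Hausdorff complex manifold. Its PV--quotient is the
non--separated curve $Y$, and its AV--quotient is $\CC$.
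\end{example}

\begin{example}
In \cite[Sections~5 and~7]{AH}, A'Campo--Neuen and Hausen give two
$\CC^*$--actions on smooth toric varieties. The first has a PV--quotient
but no AV--quotient. The second has an AV--quotient but no PV--quotient.
By part iii) of the Theorem, both cases occur for free and proper
$G$--actions on smooth varieties.
\end{example}

\section{An Action without Categorical Quotient}

\begin{proposition}\label{none}
There is a smooth variety $W$ with a free and proper $G$--action that
has no $\mathfrak K$--quotient for any full subcategory $\mathfrak K$ of
schemes containing the quasi--affine varieties.
\end{proposition}

\begin{proof}
By part iii) of the Theorem, it suffices to find an action of some group
on a smooth variety with this property. We use the action of
\cite[Example~4.1]{ACH}, which is shown there to have no AV--quotient.
The additive group $H$ acts on $X=\CC^4$ by
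$$t(a,b,c,d)=(a+tc,\,b+td,\,c,\,d).$$
Its invariants are generated by the components of the dominant map
$$\pi\colon X\to\CC^3,\qquad(a,b,c,d)\mapsto(c,\,d,\,ad-bc).$$
The image of $\pi$ misses the points $z_s:=(0,0,s)$ with $s\neq0$.

Suppose that $q\colon X\to Y$ is a $\mathfrak K$--quotient. Let $Y_0$ be
an affine neighbourhood of $q(0)$. The complement of $q^{-1}(Y_0)$ is
closed and $H$--stable. Since $H$ has no non--trivial characters, the
union of its components of codimension one is the zero set of $\pi^*h$,
for some $h\in\OO(\CC^3)$ with $h(0)\neq0$. Hence $q^*\OO(Y_0)$ is
contained in $\pi^*\OO(\CC^3_h)$, where $\CC^3_h:=\{h\neq0\}$. This
gives a morphism $\alpha\colon\CC^3_h\to Y_0$ with $\alpha\circ\pi=q$ on
a dense open set.

Choose $s\neq0$ with $h(z_s)\neq0$. The universal property gives
$\beta\colon Y\to\CC^3\setminus\{z_s\}$ with $\beta\circ q=\pi$. As
$\pi$ is dominant, $\beta\circ\alpha$ is the inclusion of $\CC^3_h$ in
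$\CC^3$. So its image contains $z_s$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollary]
The conditions are sufficient by Proposition~\ref{tame}. They are
necessary by Proposition~\ref{none}, since the variety $W$ there is
quasi--projective when $G^0$ is not a central torus.
\end{proof}

\section{An Action without Constructible Quotient}

A \emph{constructible space} is a space with functions that is covered
by finitely many open subspaces isomorphic to constructible subsets of
affine varieties \cite[Section~2]{ACH}. The stalks of such a space are
quotients of local rings of affine varieties, so they are noetherian.
The action on $\CC^4$ used above has a categorical quotient among
constructible spaces \cite{ACH}. We show that this larger category is
not sufficient for free and proper actions either.

\begin{proposition}\label{nonnoeth}
There are a smooth variety $W$ with a free and proper $G$--action and a
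point $w\in W$ such that the ring $\OO_{W,w}\cap\CC(W)^G$ is not
noetherian. This action has no categorical quotient among constructible
spaces.
\end{proposition}

\begin{proof}
By Nagata \cite{Na}, there is a linear action of a unipotent group $H$
on a vector space $X$ such that the graded algebra $A:=\OO(X)^H$ is not
finitely generated. Let $\mathfrak m\subset A$ be the ideal of
invariants vanishing at $0$. Then $\mathfrak m/\mathfrak m^2$ has
infinite dimension, so $A_{\mathfrak m}$ is not noetherian.

Since $X$ is affine, we may take $\wh X=X$ in the proof of
Proposition~\ref{borel}. So $W=(X\times E)/H$. Let $w$ be the class of
$(0,c)$, where $c$ is a null point. An element $f$ of
$\OO_{W,w}\cap\CC(W)^G$ is an $(H\times G)$--invariant rational function
on $X\times E$ that is regular at $(0,c)$. For $x$ near $0$, the
function $f(x,\cdot)$ is $G$--invariant and regular at $c$, hence
constant. So $f\in\OO_{X,0}\cap\CC(X)^H$. As $X$ is factorial and $H$
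has no non--trivial characters, the numerator and denominator of $f$ in
lowest terms are invariant. This gives $f\in A_{\mathfrak m}$. The
reverse inclusion is clear, so
$$\OO_{W,w}\cap\CC(W)^G=A_{\mathfrak m}.$$

Suppose that $q\colon W\to Y$ is a categorical quotient among
constructible spaces. Pull back defines a local homomorphism
$\OO_{Y,q(w)}\to A_{\mathfrak m}$. Each element of $A$ is an invariant
morphism $W\to\CC$, so it comes from $Y$. The homomorphism is therefore
surjective. This is impossible, because $\OO_{Y,q(w)}$ is noetherian.
\end{proof}

\end{document}
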